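# Tree-pushdown games without the ordering condition, and the complexity of scope-bounded games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clemente, Parys, Salvati and Walukiewicz proved that backward reachability in ordered tree-pushdown systems of order $n$ preserves regularity and is computable in $n$-fold exponential time. We replace their syntactic ordering condition by a strictly weaker, decidable condition on runs, and reachability by parity objectives, with the same optimal time bound. We then settle their open question on scope-bounded multi-pushdown games: with scope $k$, these games are $(2k-1)$-EXPTIME-complete. For stacks of order 2 they are undecidable, already with two stacks and scope 2.

## 1. Previous work

Put $\exp_0(x)=x$ and $\exp_{n+1}(x)=2^{\exp_n(x)}$. For fixed $n$, "$n$-fold exponential" means $\exp_n$ of a polynomial in the input size.

In an ordered tree-pushdown system [1], the store is a tree and every symbol has a fixed order in $\{1,\dots,n\}$. The *ordering condition* requires a rule that looks into a subtree of order $i$ to discard all sibling subtrees of order at most $i$. The main theorem of [1] states that, for an alternating system of this kind and a regular set $C$, the set $\mathrm{Pre}^*(C)$ is regular and computable in $n$-fold exponential time. The reachability problem is $n$-EXPTIME-complete. That paper also obtains decidability of parity games, by a translation that begins with an exponential blow-up.

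The strongest related results we know are the following.

- Parity games on order-$n$ collapsible pushdown automata are $n$-EXPTIME-complete and have effectively regular winning regions [2].
- Phase-bounded multi-pushdown games are decidable [5]. Meyer and van der Wall [6] proved that $k$-phase games and ordered $k$-stack games are $k$-EXPTIME-complete, and that $k$-context games are $\max(k-2,1)$-EXPTIME-complete.
- Under the scope-bounded restriction, which allows infinitely many contexts and phases, *one-player* reachability is decidable for ordinary stacks [7] and for collapsible stacks [8].

The conclusion of [1] asks whether the scope-bounded restriction can be encoded in tree-pushdown systems, and whether scope-bounded reachability games are decidable at all. To our knowledge both questions have remained open.

## 2. Definitions and new results

Games are played by Eve and Adam. A player who cannot move loses. Moves have priorities in $\{0,\dots,d\}$, and Eve wins an infinite play if the largest priority seen infinitely often is even. In a *reachability game* all priorities are 1, so Eve must reach a position where Adam cannot move.

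### 2.1 Tree-pushdown games and levels

A *tree-pushdown game* $G$ has finite ranked alphabets of *constructors* and *heads*. Each head is owned by a player. A configuration is $f(t_1,\dots,t_m)$, where $f$ is a head and the $t_i$ are finite constructor trees. There are finitely many rules, of two forms:

$$
\begin{aligned}
\text{plain:}\quad& f(x_1,\dots,x_m)\to g(\bar r),\\
\text{read:}\quad& f(x_1,\dots,x_{i-1},b(\bar y),x_{i+1},\dots,x_m)\to g(\bar r).
\end{aligned}
$$

The variables on the left are distinct. The list $\bar r$ consists of constructor terms over these variables, which may be duplicated or dropped. In a read rule the $x_j$ are called *siblings*.

Each rule $\rho$ has a priority $\Omega(\rho)$ and a *guard*, an alternating tree automaton that must accept the current configuration. The owner of the head chooses an applicable rule. Arities and $d$ count in unary towards $|G|$.

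There is no ordering condition, so the model is Turing-powerful. Any left-linear root-rewriting rule can be expressed in it: check the pattern with a guard, then read its nodes one at a time.

We attach a positive integer, its **level**, to every constructor node. Levels evolve as follows.

1. Nodes created by a right-hand side have level 1.
2. When a node of level $\ell$ is read, the *root* of each retained sibling has its level raised to $\ell+1$, if it was smaller.
3. Apart from this, subtrees are moved and copied with their levels.

Patterns and guards ignore levels. Initial levels are 1 unless stated otherwise. Let $G_n$ be the game on configurations with all levels at most $n$, in which moves producing a larger level are removed.

**Theorem 1.** Fix $n\ge1$. Given any tree-pushdown game $G$, one can compute in $n$-fold exponential time deterministic bottom-up tree automata recognizing

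- (a) Eve's winning region in $G_n$;
- (b) the configurations of $G_n$ from which some play of $G$ exceeds level $n$.

Outside the set in (b), the games $G$ and $G_n$ coincide. Thus the hypothesis that replaces the ordering condition can be checked within the same time bound.

**Corollary 2.** Take an alternating tree-pushdown system as in [1], not required to satisfy the ordering condition, and a regular set $C$. There are regular sets $P_1\subseteq P_2\subseteq\cdots$ with union $\mathrm{Pre}^*(C)$, where $P_n$ is computable in $n$-fold exponential time. If no run exceeds level $n$, then $P_n=\mathrm{Pre}^*(C)$. This holds for every ordered system of order $n$.

The last assertion recovers the main theorem of [1]. By the lower bound in [1], the number of exponentials in Theorem 1 is optimal. Two examples show that the new hypothesis is strictly weaker.

- Store several stacks as the arguments of a head, and allow $n$ phases, each popping only one stack. The ordering condition fails, since each stack can be popped while the others are kept. But phase $j$ reads only levels at most $j$. If the last phase discards the stacks it cannot pop, no level exceeds $n$.
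- The rules $f_i(a_i(x),y)\to f_i(x,a_{i+1}(y))$, for $1\le i<N$, never exceed level 2. Iterating them under the ordering condition forces $a_1,\dots,a_N$ to have $N$ different orders.

### 2.2 Scope-bounded games

A *multi-pushdown game* has finitely many stacks and control states. Each state has an owner and an active stack. A transition has a priority and is of one of two kinds.

- It pushes a symbol on the active stack, pops a specified symbol from it, or does nothing. The same stack stays active.
- It is a *switch*. This ends the current *context*, adds 1 to the *age* of every symbol on the active stack, and enters a new state, whose active stack may differ.

Stacks are initially empty, and pushed symbols have age 0. With **scope $k$**, only symbols of age less than $k$ can be popped. The symbols of one age on one stack form a *block*. Only blocks of age less than $k$ matter, and only the active stack has symbols of age 0.

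Round-robin scheduling is a special case. Tests of top symbols or of emptiness can be simulated by keeping the top symbols in the control, at polynomial cost for a fixed number of stacks.

**Theorem 3.** For every fixed $k\ge1$, deciding the winner of a multi-pushdown parity game with scope $k$ is $(2k-1)$-EXPTIME-complete. The upper bound allows the number of stacks to be part of the input. The lower bound holds for reachability games with two stacks scheduled in round-robin order. For each state, the winning tuples of blocks form a finite union of products of regular languages, computable within the same time bound.

An *order-2 stack* is a stack of ordinary stacks. Push, pop and top-symbol tests act on the topmost ordinary stack. The operation $\mathrm{copy}$ duplicates that stack, and $\mathrm{pop}_2$ removes it. Following [8], ordinary stacks also have ages, counted from their creation, and copied symbols keep their ages. With scope $k$, only symbols and stacks of age less than $k$ can be removed.

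**Theorem 4.** Reachability games with two order-2 stacks, round-robin scheduling and scope 2 are undecidable.

So the question of [1] has a positive answer for ordinary stacks and a negative answer for the higher-order systems of [8].

**Sources of the methods.** Section 3 adapts a known method: Walukiewicz's claims [4], applied one order at a time as in [2, 3]. We include it because we need winning regions with the exact time bound. Section 4 keeps several representations of a subtree in parallel, a device that [1] uses for another purpose. It translates level-bounded games into ordered ones, so we do not claim a new class of infinite trees. Section 6 uses Stockmeyer's nested counters [12], in the tradition of the game lower bounds [6, 9, 10].

## 3. Ordered parity games

Levels play no role in this section. A game is *ordered of order $n$* if the following hold.

- Every constructor, variable and argument position has an order in $\{1,\dots,n\}$. The order of a tree is that of its root, and only terms respecting the orders of positions are allowed.
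- A rule reading $b$ retains only siblings of order greater than that of $b$.

A game of order 0 has only nullary heads, so it is finite.

**Proposition 5.** For fixed $n\ge1$, Eve's winning region in an ordered game of order $n$ is recognized by a deterministic bottom-up automaton computable in $n$-fold exponential time.

### 3.1 Normal form

We use two transformations. Both have polynomial cost and preserve winners and orderedness. All auxiliary moves have priority 0.

*Splitting.* We may assume that each rule has one of the forms

$$f(\bar x)\to g(\bar z),\qquad f(\bar x)\to g(\bar x,b(\bar z)),\qquad f(\dots,b(\bar y),\dots)\to g(\bar z),$$

where $\bar z$ is a list of variables. Rules of the second form are *builds* and have priority 0.

To split a rule, first use its left-hand side, guard and priority to pass the retained variables to a fresh head. Then build the nodes of its right-hand side bottom-up. Finally select the required arguments. Splitting also applies to unordered games, where it preserves levels.

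*Removing guards.* The owner first announces a rule. The opponent may let it be applied, and the owner then loses if its pattern does not match. Alternatively, the opponent may contest the guard. The acceptance game of the guard is then played, with the owner resolving disjunctions. That game descends one branch and discards all other subtrees before each read. It is therefore finite, and its rules are ordered.

### 3.2 Replacing the highest order by claims

Let $H$ be split, guard-free and ordered of order $n\ge1$. Call constructors, trees and positions of order $n$ *top*. A rule $\rho$ reading a top tree $s$ retains no siblings. Its result depends only on $s$, and we denote it by $\rho[s]$.

Let $R_b$ be the set of rules reading $b$. A *claim* is a pair $(b,C)$ with $b$ top and $C\subseteq R_b\times\{0,\dots,d\}$. Priorities act on claims by

$$e\cdot(b,C)=\bigl(b,\{(\rho,e'):(\rho,\max(e,e'))\in C\}\bigr).$$

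We have $0\cdot\kappa=\kappa$ and $e\cdot(e'\cdot\kappa)=\max(e,e')\cdot\kappa$.

Define a game $H^*$ whose configurations have claims, as leaves, in place of top subtrees.

- A rule that neither builds nor reads a top node acts as in $H$.
- A rule $\rho\in R_b$ with $b$ top applies when its read position holds a claim $(b,C)$. It ends the game, and Eve wins exactly when $(\rho,0)\in C$.
- When a rule builds a top node $b(\bar z)$, Eve chooses a claim $(b,C)$. Adam may *accept*, and the claim then takes the place of the node. Or he may *jump* by some $(\rho,e)\in C$, moving to $\rho[b(\bar z)]$ with priority $\max(e,\Omega(\rho))$. We count this whole exchange as one move.

After a move of priority $e$, every claim $\kappa$ in the configuration becomes $e\cdot\kappa$.

For a top tree $s$ with root $b$, put

$$W(s)=\{\rho\in R_b:\text{Eve wins }H\text{ from }\rho[s]\},\qquad \kappa(s)=(b,W(s)\times\{0,\dots,d\}).$$

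Every priority fixes $\kappa(s)$. Obtain $c^*$ from a configuration $c$ by replacing each maximal top subtree $s$ with $\kappa(s)$.

**Lemma 6.** Eve wins $H$ from $c$ if and only if she wins $H^*$ from $c^*$.

*Proof.* In a play from $c$, a top node is either *initial*, meaning a copy of a node of $c$, or a copy of the node made at a particular build step, its *birth*.

An *excursion* is a segment of a play that starts with the birth of a top tree $s$ and ends by reading a copy of its root. Its *outcome* is $(\rho,e)$, where $\rho$ is its last rule and $e$ is the largest priority of its earlier steps. It ends in $\rho[s]$, whose arguments all existed before the excursion.

A play $\pi^*$ from $c^*$ is a *shadow* of a finite play $\pi$ from $c$ if $\pi$ can be cut into consecutive pieces that match the moves of $\pi^*$. Each piece must be one of the following:

- a single step reading no top node, matched with the same rule, and with an accepted claim if it builds a top node;
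- an excursion, matched with its first rule, a claim, and a jump by its outcome.

Induction on the number of pieces gives three facts.

1. Each move of $\pi^*$ has the largest priority of its piece.
2. Every non-initial top node at the end of $\pi$ was born in a single-step piece. It therefore has an accepted claim in $\pi^*$.
3. The last configuration of $\pi^*$ is obtained from that of $\pi$ by replacing the maximal top subtrees. An initial $s$ becomes $\kappa(s)$. Any other becomes $e\cdot\kappa$, where $\kappa$ is its accepted claim and $e$ is the largest priority since its birth.

In particular, the same rules are applicable at the ends of both plays.

($\Rightarrow$) Let $\sigma$ be winning from $c$. In $H^*$, Eve maintains a $\sigma$-consistent play $\pi$ whose shadow is the current play, and chooses rules according to $\sigma$. At a top build she claims the set of outcomes of all $\sigma$-consistent excursions that extend $\pi$ and start with this step. If Adam accepts, she appends the step to $\pi$. If he jumps, she appends an excursion with the chosen outcome.

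She is never stuck, and by fact 1 she wins every infinite play. Suppose the game ends with a rule $\rho$ reading the claim for $s$. Appending $\rho$ to $\pi$ is consistent with $\sigma$. If $s$ is initial, then $\rho[s]$ is winning, so $\rho\in W(s)$. Otherwise this step completes a $\sigma$-consistent excursion, whose outcome belongs to the claim made at the birth of $s$. In both cases Eve wins by fact 3.

($\Leftarrow$) Let $\sigma^*$ be winning from $c^*$. In $H$, Eve maintains a $\sigma^*$-consistent shadow of the current play and chooses rules according to $\sigma^*$. At a top build she records the claim chosen by $\sigma^*$ and lets Adam accept it in the shadow.

Suppose a rule $\rho$ reads a top tree $s$. The corresponding terminal move of $H^*$ is consistent with $\sigma^*$, so Eve wins it. If $s$ is initial, this gives $\rho\in W(s)$, and she switches to a winning strategy from $\rho[s]$. Otherwise, by facts 2 and 3, the outcome of the excursion just completed belongs to the claim made at the birth of $s$. She cuts the shadow back to that claim and replaces Adam's acceptance with the jump by this outcome. The result is again a $\sigma^*$-consistent shadow.

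Eve is never stuck. Consider an infinite play in which she never switches strategy. Each step either appends a move to the shadow, or changes an acceptance into a jump and deletes all later moves. Once the first $i-1$ moves are final, the $i$-th move exists after at most one more step, is never deleted, and changes at most once.

Hence the shadows converge to an infinite $\sigma^*$-consistent play. Its moves correspond to a partition of the actual play into finite pieces. By fact 1, the two plays have the same largest recurring priority, so Eve wins. ∎

### 3.3 Proof of Proposition 5

We implement $H^*$ as an ordered game $H'$ of order $n-1$ by updating claims lazily.

Delete all top argument positions. Decorate each head and each remaining constructor with one *tag* per original argument position. The tag of a top position is a claim. The tag of any other position is a priority, still to be applied to all claims below that position. Priorities act on priority tags by maximum.

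The rules handle tags as follows.

- A variable carries the tag of its position.
- When a non-top node is read, the tag of its position is applied to the tags of its children.
- A newly built non-top node stores the tags of its arguments, and its own position gets tag 0.
- Finally, the priority of the move is applied to every tag of the new head.

The choices of claims and jumps use intermediate heads. The terminal outcomes use two nullary heads without rules.

Applying all pending tags maps configurations of $H'$ to those of $H^*$, preserving available moves, priorities and winners. The game $H'$ is split, guard-free and ordered. Neither $d$ nor the maximal arity increases, and $H'$ is computable in time $2^{\mathrm{poly}(|H|)}$.

Let $c'$ represent $c^*$ with all priority tags 0, and define $t'$ likewise for a non-top tree $t$. Given a deterministic automaton $A'$ for the winning region of $H'$, we construct one for $H$. Its state on a non-top tree $t$ is the state of $A'$ on $t'$. Its state on a top tree $s$ is $\kappa(s)$.

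The states on $t_1,\dots,t_m$ directly determine the state on $b(\bar t)$ for non-top $b$. By Lemma 6, they also determine, through $A'$, the winner of any configuration whose arguments are among the $t_i$. For top $b$, each $\rho[b(\bar t)]$ is such a configuration. So they determine $W(b(\bar t))$ and $\kappa(b(\bar t))$ as well. This defines the transitions and the acceptance condition effectively.

Apply the reduction $n$ times. The final game is finite, of size $M\le\exp_n(\mathrm{poly}(|H|))$, and can be solved in time $M^{O(d+1)}$. Now build the automata in reverse order. Their states are claims from the various stages, so there are at most $\exp_n(\mathrm{poly}(|H|))$ of them. All arities remain at most $|H|$, so the transition tables and the total time are also $n$-fold exponential. ∎

## 4. Removing the ordering condition

### Proof of Theorem 1

First split the rules of $G$, so that arguments on right-hand sides have depth at most one. We represent each subtree by $n$ versions, one for each level at which it might later be read.

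For each constructor $b$ of arity $h$ and each $j\le n$, introduce a constructor $b^j$ of order $j$. It has $h$ groups of $n$ arguments, each group having orders $1,\dots,n$. Introduce also a constant $\bot^j$ of order $j$. For $t=b(t_1,\dots,t_h)$ with root level $\ell\le n$, define

$$
\langle t\rangle=(t^1,\dots,t^n),\qquad
t^j=\begin{cases}\bot^j&\text{if }j<\ell,\\ b^j(\langle t_1\rangle,\dots,\langle t_h\rangle)&\text{if }j\ge\ell.\end{cases}
$$

Encode $f(t_1,\dots,t_m)$ as $f(\langle t_1\rangle,\dots,\langle t_m\rangle)$. This encoding has three properties.

- The root of $t$ has level $\ell$ exactly when $t^\ell\ne\bot^\ell$ and either $\ell=1$ or $t^{\ell-1}=\bot^{\ell-1}$.
- For $\ell<n$, raising the root level to at least $\ell+1$ amounts to overwriting $t^1,\dots,t^\ell$ with $\bot^1,\dots,\bot^\ell$.
- Version $n$ is always present, so a guard of $G$ can be evaluated by following the $n$-th versions.

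Put $\langle x\rangle=(x^1,\dots,x^n)$ for variables, and extend the encoding to right-hand sides, whose constructors have level 1. Translate a plain rule by encoding both sides.

Translate a rule reading $b(\bar y)$ at argument $i$ into one rule for each $\ell\le n$, as follows.

- It reads $b^\ell(\langle y_1\rangle,\dots,\langle y_h\rangle)$ at position $\ell$ of group $i$, and discards the rest of that group.
- If $\ell>1$, its guard also checks that position $\ell-1$ of this group is $\bot^{\ell-1}$.
- Its right-hand side is the encoded one, with $x_j^1,\dots,x_j^\ell$ replaced by $\bot^1,\dots,\bot^\ell$ for every sibling $x_j$.

Omit the rule for $\ell=n$ if the original rule retains a sibling. These are exactly the moves removed from $G_n$. Owners and priorities are unchanged.

The resulting game has polynomial size. It is ordered of order $n$, because a rule reading order $\ell$ retains only siblings of greater order. By the three properties, the encoding is an isomorphism from $G_n$ onto a part of this game that is closed under moves.

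Proposition 5 gives an automaton $A$ for its winning region. The tuple of states of $A$ on $\langle t\rangle$ is determined by the root label of $t$, its root level, and the corresponding tuples for its children. This gives the automaton for (a) within the stated time.

For (b), restore the omitted rules, with their right-hand sides replaced by a nullary head at which Adam is stuck. Give all other heads to Eve and set all priorities to 1. The game is still ordered. Eve wins exactly when some play exceeds level $n$, so the same construction applies. ∎

### Proof of Corollary 2

A rule of [1] has the form $p,l\to S,r$, with $S$ a set of states. Here $l=a(u_1,\dots,u_m)$, except that one child may be a lookahead $b(v_1,\dots,v_h)$. Each $u_i$ and $v_j$ is a variable or shares no variable with $r$. Variables match only trees of their own order.

Give Eve heads $p$ and $[p,a]$. Give Adam heads $S$ and a head $\mathsf{win}$ without rules. Use these rules, all of priority 1:

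- $p(x)\to\mathsf{win}$, guarded by $(p,x)\in C$;
- $p(a(\bar x))\to[p,a](\bar x)$;
- $[p,a](\dots)\to S(r)$, whose arguments are the children of $l$ with the non-variable $u_i,v_j$ replaced by fresh variables, and whose guard checks that $l$ matches;
- $S(x)\to q(x)$ for $q\in S$.

Eve wins from $p(t)$ exactly when $(p,t)\in\mathrm{Pre}^*(C)$. Let $P_n$ consist of the pairs from which she wins $G_n$.

Adam's rules are plain and are never removed, so $P_n\subseteq P_{n+1}\subseteq\mathrm{Pre}^*(C)$. By König's lemma, a winning strategy in $G$ has a finite tree of plays, and so respects some level bound. Hence $\bigcup_nP_n=\mathrm{Pre}^*(C)$. If no run exceeds level $n$, no move is removed, and $P_n=\mathrm{Pre}^*(C)$.

Finally, suppose the ordering condition holds. Then the level of every node stays at most the order of its label. Indeed, the second rule has no siblings. When the third rule reads $b$ at level $\ell\le\mathrm{ord}(b)$, each retained sibling has order at least $\mathrm{ord}(b)+1\ge\ell+1$. ∎

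## 5. The upper bound in Theorem 3

Storing the blocks as plain siblings would give unbounded levels, since the stacks would keep raising each other's levels. We avoid this in two ways. A push saves the previous configuration, and the matching pop in the same context restores it. Before an older symbol is read, all other blocks are hidden under a single node.

Write words as unary trees ending in a constant $\varepsilon$. Represent a configuration by $q(s,u,\bar w)$, where:

- $u$ is the age-0 block of the active stack;
- $\bar w=(w_{i,j})$ lists the block of age $j$ on stack $i$, for all $i$ and $1\le j<k$;
- $s$ is auxiliary data.

Consider a transition from $q$ to $q'$, with stack $i$ active. The first rule simulating it carries its priority and has a guard checking that it is enabled. The simple cases are

$$
\begin{array}{ll}
\text{no operation:}&q(s,u,\bar w)\to q'(s,u,\bar w),\\
\text{push }a:&q(s,u,\bar w)\to q'(\mathsf{save}(s,u,\bar w),a(u),\bar w),\\
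\text{pop at age 0:}&q(\mathsf{save}(s',u',\bar w'),u,\bar w)\to q'(s',u',\bar w'),\\
\text{switch:}&q(s,u,\bar w)\to q'(\varepsilon,\varepsilon,\bar w^+).
\end{array}
$$

In $\bar w^+$, the blocks of stack $i$, including $u$, are shifted up by one age, and the block reaching age $k$ is dropped.

To pop $a$ at age $j\ge1$, the guard checks that $u,w_{i,1},\dots,w_{i,j-1}$ are empty and that $w_{i,j}$ begins with $a$. We use fresh heads $A,B,C$ for this transition and this $j$:

$$
\begin{aligned}
q(s,u,\bar w)&\to\begin{cases}A(s)&\text{if the root of $s$ is }\mathsf{open}_j,\\ A(\mathsf{open}_j(w_{i,j},\mathsf{box}(\bar w)))&\text{otherwise,}\end{cases}&&(1)\\
A(\mathsf{open}_j(x,y))&\to B(x,y),&&(2)\\
B(a(x),y)&\to C(\mathsf{open}_j(x,y),x,y),&&(3)\\
C(s,x,\mathsf{box}(\bar v))&\to q'(s,\varepsilon,\bar v[(i,j):=x]).&&(4)
\end{aligned}
$$

Guards distinguish the two cases of (1). Rules (2)–(4) have priority 0. The whole game has polynomial size.

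For $0\le j<k$, call a tuple $\bar w$ *$j$-fine* if each block of age $h$ has all levels at most $2h-1$, except that blocks of the active stack with $h\le j$ may have levels up to $2h+1$. A $j$-fine tuple is $j'$-fine for all $j'\ge j$.

Define *good* triples $(s,u,\bar w)$ inductively by three cases. In all of them, $u$ has only level-1 nodes.

- **(G1)** We have $s=u=\varepsilon$, of level 1, and $\bar w$ is 0-fine.
- **(G2)** For some $j\ge1$, the blocks $u,w_{i,1},\dots,w_{i,j-1}$ are empty, $\bar w$ is $j$-fine, and $s=\mathsf{open}_j(x,\mathsf{box}(\bar v))$, where:
  - $x$ spells the same word as $w_{i,j}$ and has levels at most $2j-1$;
  - $\bar v$ is $(j-1)$-fine and spells the same words as $\bar w$ outside position $(i,j)$;
  - the $\mathsf{box}$ node has level at most $2j$, and the $\mathsf{open}_j$ node has level at most $2j+1$.
- **(G3)** We have $s=\mathsf{save}(s',u',\bar w)$ and $u=a(u')$ for a good triple $(s',u',\bar w)$, and the $\mathsf{save}$ node has level 1.

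**Lemma 7.** From a good triple, each enabled transition is simulated correctly, ends in a good triple, and produces no level above $2k-1$.

*Proof.* A transition with no operation preserves the triple, and a push produces (G3). A pop at age 0 starts in (G3). It retains no sibling and restores the saved good triple.

Before a switch, an active block of age $h\ge1$ has levels at most $2h+1=2(h+1)-1$, and $u$ has level 1. The shifted tuple is therefore 0-fine, which gives (G1).

A pop at age $j\ge1$ starts in (G1), or in (G2) with an index $j'\le j$. Unless $j'=j$, the tuple $\bar w$ is $(j-1)$-fine. So after either case of rule (1), the argument of $A$ satisfies the three conditions on $s$ in (G2) with index $j$.

Rule (2) has no siblings and changes no levels. Rule (3) reads a node of level at most $2j-1$, so the box has level at most $2j$ afterwards. Rule (4) reads the box, so the roots of $s$ and of the outer copy of $x$ have levels at most $2j+1$ afterwards.

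The copy of $x$ inside $s$ and the contents of the box are unaffected. Thus the result satisfies (G2), with $a$ removed from block $(i,j)$. Since $j\le k-1$, all levels involved are at most $2k-1$. ∎

Theorem 1 with $n=2k-1$ now gives the upper bound.

For the winning region, represent arbitrary blocks $(u,\bar w)$ by starting from $(\varepsilon,\varepsilon,\bar w)$ with all levels 1 and pushing the letters of $u$. Fix the states of the tree automaton on the components of $\bar w$. Its pair of states on $(s,u)$ is then computed by a word automaton reading $u$ from the bottom. Taking the union over the fixed states gives a finite union of products of regular languages, within the same time bound.

## 6. The lower bound in Theorem 3

For $k=1$, ordinary pushdown reachability games are already EXPTIME-hard [4, 11]. Fix $k\ge2$ and put $K=2k-2$.

By [11], every language in $(2k-1)$-EXPTIME is accepted by an alternating Turing machine using at most $\exp_K(N)$ cells, where $N$ is polynomial in the input length and at least that length. We may assume that each non-accepting configuration has two successors and that rejection is by looping. We construct a two-stack reachability game of polynomial size. Every switch activates the other stack.

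### 6.1 Formulas and words

Let $D_0=\{0,1\}^N$ and $D_h=\{0,1\}^{D_{h-1}}$. Consider formulas with variables ranging over $D_0,\dots,D_K$. They are built with $\wedge,\vee,\exists,\forall$ from two kinds of atoms: "bit $i$ of $x$ is $b$" for $x\in D_0$, and "$X(y)=b$" for $X\in D_h$, $y\in D_{h-1}$. Negation is available by duality.

Equality and lexicographic order on each $D_h$ have formulas of polynomial size. For $h=0$ this is immediate. For $h>0$, equality is pointwise, and $X<Y$ is

$$\exists z\,\bigl(X(z)=0\wedge Y(z)=1\wedge\forall z'\,(z'<z\Rightarrow X(z')=Y(z'))\bigr).$$

Successor is definable from the order.

Index the tape by $D_{K-1}$, which has $\exp_K(N)$ elements. A machine configuration is a tuple of constantly many elements of $D_K$, giving the bits of each cell's content. Using order and successor, formulas of polynomial size express that a configuration is initial, accepting, existential or universal. They also express that one configuration is the first or second successor of another, since each new cell depends on three old cells.

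We represent elements of $D_h$ by *$h$-words*. A 0-word is a string of $N$ bits. It is *valid* and denotes itself. For $h\ge1$, an $h$-word is a list of entries $(b,x)$, with delimiters specific to $h$. Here $b$ is a bit, stored above its *address* $x$, which is an $(h-1)$-word.

An $h$-word is *valid* if its addresses are valid and its entries describe the graph of a total function in $D_h$, which it then denotes. Repeated entries are allowed. A control of polynomial size can enforce the syntax of words and parse them.

### 6.2 Comparing words

The following subgames end the play. Either player can take the role of Prover, and the other is Refuter. Each subgame starts with one word on top of each stack. A player who must select an entry loses on passing the end of the word.

- **$\mathrm{Find}_h(b)$.** The active word is an $h$-word with valid addresses, and the other word is a valid $(h-1)$-word $y$. Prover pops to an entry $(b,x)$ and exposes $x$. Then $\mathrm{Equal}_{h-1}$ is played.
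- **$\mathrm{Equal}_h$, for $h\ge1$.** Both words are valid $h$-words. Refuter pops to an entry $(b,x)$ and exposes $x$. After a switch, $\mathrm{Find}_h(b)$ is played.
- **$\mathrm{Equal}_0$.** Refuter pops to a bit position. The control records the position and the bit. After a switch, Prover wins exactly when the other word has the same bit there.

By induction, Prover wins $\mathrm{Find}_h(b)$ exactly when some entry $(b,x)$ has the same address value as $y$. She wins $\mathrm{Equal}_h$ exactly when the two values are equal, because inclusion between graphs of total functions on $D_{h-1}$ is equality.

As described, $\mathrm{Find}_h$ uses $h+1$ contexts. For $h\ge2$, the last one reads only the 0-word $x$ exposed by $\mathrm{Equal}_1$ two contexts earlier. We modify $\mathrm{Equal}_1$ to renew this word.

After exposing $x$, and before switching, Refuter pushes an $N$-bit word $x'$. Prover may object by naming a position. The two bits at that position are then compared by popping, within the same context, and Prover wins exactly when they differ. Without an objection, play continues with $x'$. Refuter must therefore copy $x$ correctly, and the winners are unchanged.

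The copy $x'$ is read at age at most $1<k$. The original words are now popped only in the first $\max(h,2)$ contexts. For $h\le K$, this is at most $k-1$ contexts per stack. Consequently:

> If both words initially have age at most 1, then $\mathrm{Find}_h$ and $\mathrm{Equal}_{h-1}$ respect scope $k$, for all $1\le h\le K$.

### 6.3 Choosing values

The procedure $\mathrm{Write}_h(P)$ lets player $P$ choose a value. For $h=0$, player $P$ pushes $N$ bits. For $h\ge1$, Eve pushes an $h$-word. She chooses the addresses and the number of entries, and after each address $P$ chooses its bit. Adam then either lets play continue or starts the terminal subgame $\mathrm{Valid}_h$.

The subgame $\mathrm{Valid}_h$ starts with an $h$-word $X$ of age 0 on top of the active stack. Eve wins $\mathrm{Valid}_0$. For $h\ge1$, Adam has two options.

1. He pops to an address of $X$ and starts $\mathrm{Valid}_{h-1}$.
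2. The game switches, runs $\mathrm{Write}_{h-1}(\text{Adam})$, and switches back. Eve names a bit $b$. Adam chooses between $\mathrm{Find}_h(b)$ with Eve as Prover and $\mathrm{Find}_h(1-b)$ with himself as Prover.

In option 2 both words have age 1 when Find starts, so the scope is respected.

**Lemma 8.** For $h\le K$, Eve wins $\mathrm{Valid}_h$ exactly when $X$ is valid. In $\mathrm{Write}_h(P)$, each player can ensure that either that player wins or play continues with a valid word. Player $P$ can also prescribe its value.

*Proof.* Use induction on $h$. The case $h=0$ is immediate.

Option 1 wins for Adam exactly when some address is invalid. If all addresses are valid, Eve wins option 2 exactly when every element of $D_{h-1}$ is listed with one bit and not with the other. This proves the first assertion.

In Write, Eve can list one valid address for each element of $D_{h-1}$. The result is valid whichever bits are chosen. Adam can challenge every invalid result, and he wins if Eve pushes forever. Finally, $P$ prescribes a function by supplying its value at each valid address. ∎

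### 6.4 Simulating the machine

The main play stays in the first context of stack 1. Each value written there is marked with a variable name, and a variable refers to the topmost word with its name.

A formula is evaluated by a terminal subgame. Eve resolves disjunctions and Adam resolves conjunctions. Quantifiers use Write for the appropriate player. An atom about a bit of a 0-word is checked by popping.

For an atom $X(y)=b$ with $X\in D_h$, the game switches, runs $\mathrm{Write}_{h-1}(\text{Eve})$ on stack 2, and switches back. Adam chooses between popping to $y$ and playing $\mathrm{Equal}_{h-1}$, and popping to $X$ and playing $\mathrm{Find}_h(b)$. Eve is Prover in both. The words involved have age 1, and Eve wins exactly when the atom is true. By Lemma 8 and induction on formulas, she wins an evaluation exactly when the formula is true.

Eve begins by writing a configuration, and Adam may demand an evaluation of the formula saying that it is initial. The following round is then repeated.

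1. Eve may demand an evaluation of the formula saying that the current configuration is accepting.
2. Otherwise she declares it existential or universal. Adam may demand an evaluation of this declaration.
3. The corresponding player chooses the first or second successor.
4. Eve writes that successor. Adam may demand an evaluation of the successor formula.

Two tuples of variable names are used alternately. Adam can refute any incorrect declaration or configuration, and he loses if he contests a correct one. Infinite plays are losing for Eve. Hence Eve wins exactly when the machine accepts.

The control stores a position in the main loop or in a formula, constantly many bit counters up to $N$, and parsing information bounded in terms of $K$. It therefore has polynomial size. This completes the proof of Theorem 3. ∎

## 7. Proof of Theorem 4

We show that Eve can be forced to make a fresh copy of an unbounded counter in every context. She does so by writing a list $0,1,\dots,r$, in which Adam can check any adjacent pair.

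Say that an order-2 stack *shows* $g$ if its topmost ordinary stack begins with $a^g\#$ and these symbols have age at most 1. To *deposit* $x$, push $a^x\#$, perform $\mathrm{copy}$, and pop $a^x\#$ from the copy. The topmost stack is then as before, and the stack just below it begins with $a^x\#$.

**The procedure $\mathrm{Refresh}(\delta)$.** Suppose the active stack shows $g$. Let $\delta\in\{-1,0,1\}$ and $r=g+\delta\ge0$.

First deposit $x_0=0$. Then pop the $g$ letters $a$ one at a time. For each, Eve deposits a positive number of her choice. One deposit is omitted if $\delta=-1$, and one is added if $\delta=1$. Finally remove the working copy by $\mathrm{pop}_2$.

The top $r+1$ ordinary stacks now begin with the deposits $x_r,\dots,x_1,x_0$. All deposited symbols have age 0. So do the ordinary stacks holding $x_1,\dots,x_r$, since they were created in this context.

Adam may accept, and the procedure returns with the stack showing $x_r$. If $r\ge1$, he may instead challenge:

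1. He uses $\mathrm{pop}_2$ to select some $x_i$ with $i\ge1$. He loses if he reaches $x_0$, which is recognized by its top symbol $\#$.
2. The game switches, Eve pushes some $a^z\#$ on the other stack, and the game switches back.
3. Adam pops one $a$ or performs one $\mathrm{pop}_2$. The active stack now shows $x_i-1$ or $x_{i-1}$, respectively.
4. The terminal subgame Eq is played.

**The subgame Eq.** The active stack shows $g$ and the other stack shows $h$.

- If $g=0$, switch. Eve wins if $h=0$ and loses otherwise.
- If $g>0$, run $\mathrm{Refresh}(-1)$ and switch. Eve loses if $h=0$. Otherwise run $\mathrm{Refresh}(-1)$, switch, and restart Eq.

Every symbol or stack removed here was created in the current or the previous context of its order-2 stack. Thus all plays respect scope 2.

**Lemma 9.** Eve wins Eq exactly when $g=h$.

*Proof.* Suppose $g=h$, and use induction on $g$. The case $g=0$ is immediate. Otherwise Eve deposits $x_i=i$ and answers a challenge at $i$ with $z=i-1$. Such a challenge leads to Eq with both numbers equal to $i-1<g$. Without a challenge, Eq restarts with both numbers equal to $g-1$. She wins by induction.

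Suppose $g\ne h$. Adam accepts a list if it is $0,1,\dots,r$. Any other list has an index $i$ with $x_i-1\ne x_{i-1}$, and he challenges there. Eve's number $z$ differs from one of these two numbers, and he selects that one.

With this strategy, either Eve loses outright, or she pushes forever, or play reaches another instance of Eq with unequal numbers. She never reaches her target. ∎

Now take a deterministic two-counter machine, started with both counters zero. Initialize each stack by pushing $\#$, and keep counter $i$ on stack $i$. Simulate one instruction per round by running $\mathrm{Refresh}(\delta)$ on each stack with the required change, using $\delta=0$ for an unchanged counter. Zero tests inspect the top symbol. Eve wins when the halting instruction is reached.

By Lemma 9, Eve wins every challenge to a correct list, and Adam has a winning challenge to every incorrect list. If the machine halts, Eve wins by writing correct lists. If it does not halt, Adam wins by accepting exactly the correct lists. Since halting is undecidable for two-counter machines [13], Theorem 4 follows. ∎

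## References

1. L. Clemente, P. Parys, S. Salvati, I. Walukiewicz. Ordered tree-pushdown systems. FSTTCS 2015. arXiv:1510.03278.
2. C. Broadbent, A. Carayol, M. Hague, A. Murawski, C.-H. L. Ong, O. Serre. Collapsible pushdown parity games. ACM Transactions on Computational Logic, 2021. arXiv:2010.06361.
3. P. Parys. Higher-order model checking step by step. ICALP 2021. arXiv:2105.01861.
4. I. Walukiewicz. Pushdown processes: games and model-checking. Information and Computation 164, 2001.
5. A. Seth. Games on multi-stack pushdown systems. LFCS 2009.
6. R. Meyer, S. van der Wall. On the complexity of multi-pushdown games. FSTTCS 2020, LIPIcs 182, 52:1–52:35.
7. S. La Torre, M. Napoli. Reachability of multistack pushdown systems with scope-bounded matching relations. CONCUR 2011.
8. M. Hague. Saturation of concurrent collapsible pushdown systems. FSTTCS 2013. arXiv:1310.2631.
9. M. F. Atig, A. Bouajjani, K. Narayan Kumar, P. Saivasan. Model checking branching-time properties of multi-pushdown systems is hard. arXiv:1205.6928.
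10. T. Cachat, I. Walukiewicz. The complexity of games on higher order pushdown automata. arXiv:0705.0262.
11. A. Chandra, D. Kozen, L. Stockmeyer. Alternation. Journal of the ACM 28, 1981.
12. L. Stockmeyer. *The Complexity of Decision Problems in Automata Theory and Logic.* PhD thesis, MIT, 1974.
13. M. Minsky. *Computation: Finite and Infinite Machines.* Prentice-Hall, 1967.
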